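\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\bar}{\overline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\inv}{^{-1}}
\newcommand{\FN}{F_N}
\newcommand{\barcvn}{\bar{\mathrm{cv}}_N}
\newcommand{\That}{\widehat T}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}

\title{Mixing $\FN$-trees and quasi-minimal laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}
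\maketitle

\begin{abstract}
We describe the dynamics of the lamination dual to an arbitrary tree in the closure of Outer space. For trees with dense orbits we determine when this lamination is \emph{minimal up to diagonal and peripheral leaves}, and we recover indecomposability of the tree from it. This removes the freeness hypothesis from a theorem of Coulbois, Hilion and Reynolds. For every tree we show that the recurrent non-peripheral leaves have at most $(3N-2)/4$ distinct orbit closures, a bound that is optimal in every rank. The main tool is an extension theorem for locally constant functions on $\partial\FN$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\FN$ be the free group of rank $N\geq 2$, and let $\barcvn$ be the space of non-trivial minimal very small actions of $\FN$ on $\R$-trees. Each $T\in\barcvn$ has a dual lamination $L(T)$ \cite{CHL08}. Coulbois, Hilion and Reynolds \cite{CHR} proved that a \emph{free} action with dense orbits is indecomposable exactly when $L(T)$ consists of one minimal lamination and finitely many orbits of leaves diagonal over it. We remove the freeness hypothesis, and we describe $L(T)$ when it is not minimal.

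A tree $T$ is \textbf{mixing} if, for all arcs $I$ and $J$, finitely many translates $g_1I,\dots,g_nI$ cover $J$. It is \textbf{indecomposable} if one can also arrange that each $g_iI\cap g_{i+1}I$ is an arc. (Arcs are always non-degenerate.) It \textbf{splits freely} if it has a transverse covering whose skeleton has an edge with trivial stabilizer; see Section~\ref{SS.Mixing}.

A leaf is \textbf{peripheral} if it is carried by the stabilizer of a point of $T$. The peripheral leaves form a sublamination $P(T)$ of $L(T)$. It can contain every lamination of a point stabilizer, so minimality has to be understood relative to it. A lamination is \textbf{diagonally closed} if it contains $(X,Z)$ whenever it contains $(X,Y)$ and $(Y,Z)$ with $X\neq Z$.

\begin{defn}\label{D.Min}
The lamination $L(T)$ is \textbf{minimal up to diagonal and peripheral leaves} if it has a sublamination $\Lambda\not\subseteq P(T)$ such that:
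\begin{enumerate}
\item[(M1)] the orbit closure of every non-peripheral leaf of $L(T)$ contains $\Lambda$;
\item[(M2)] $L(T)$ is the smallest diagonally closed lamination containing $\Lambda\cup P(T)$.
\end{enumerate}
We call $\Lambda$ \textbf{indecomposable} if $\Lambda\ssm P(T)$ has no $\FN$-invariant partition into two or more non-empty open sets.
\end{defn}

Leaves are unoriented throughout. When $T$ has dense orbits, each leaf lies over a point of the metric completion $\bar T$ (Section~\ref{SS.Q}). Following \cite{CHR}, a leaf is \textbf{regular} if it is a limit of leaves lying over pairwise distinct points, and it is \textbf{diagonal} over $\Lambda$ if a finite chain of leaves of $\Lambda$ joins its endpoints.

\begin{thmA}
Let $T\in\barcvn$ have dense orbits.
\begin{enumerate}
\item $L(T)$ is minimal up to diagonal and peripheral leaves if and only if $T$ is mixing and does not split freely. In this case $\Lambda$ is the set of regular leaves. The leaves outside $\Lambda$ that lie over points with trivial stabilizer are diagonal over $\Lambda$ and form finitely many orbits.
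\item $T$ is indecomposable if and only if $L(T)$ is minimal up to diagonal and peripheral leaves and $\Lambda$ is indecomposable.
\end{enumerate}
\end{thmA}

A free action is indecomposable exactly when it is mixing and does not split freely, so part~1 contains the theorem of \cite{CHR}. In general the condition on $\Lambda$ in part~2 cannot be dropped (Remark~\ref{R.Example}).

Our second result has no hypothesis on $T$. A sublamination of $L(T)$ is \textbf{quasi-minimal} if it is the orbit closure of a recurrent non-peripheral leaf. Minimal sublaminations outside $P(T)$ are examples, but one quasi-minimal lamination may contain another. When $T$ has dense orbits, a leaf is \textbf{ordinary} if it is the only leaf over some point with trivial stabilizer. The other leaves lie over finitely many orbits of points \cite{CH14,GL95}.

\begin{thmB}
For every $T\in\barcvn$, the number $k$ of quasi-minimal sublaminations of $L(T)$ satisfies
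\[
k\leq \frac{3N-2}{4}.
\]
For every $N\geq2$, some tree with dense orbits has $k=\lfloor(3N-2)/4\rfloor$. If $T$ has dense orbits, its non-recurrent ordinary leaves form at most $3N-2-4k$ orbits.
\end{thmB}

For a free action there are finitely many orbits of leaves that are not ordinary. Since a lamination is a union of orbit closures, we obtain:

\begin{cor}
If $T\in\barcvn$ is free with dense orbits, then $L(T)$ has only finitely many sublaminations. It is the union of at most $(3N-2)/4$ quasi-minimal laminations and finitely many orbits of leaves.\qed
\end{cor}

The closest work after \cite{CHR} is that of Guirardel and Horbez \cite[Theorem~2]{GH}. For a relatively free arational tree of a free product, they show that any one leaf generates the dual lamination under topological closure, diagonal closure and a peripheral operation. This is the counterpart of (M2) for those trees. Condition (M1) uses topological closure alone, and Theorem~A gives necessary and sufficient conditions. Minimality of the regular sublamination of an indecomposable tree, free or not, is also stated in a version of Hamenst\"adt's preprint \cite[Lemma~7.4]{Ham}. We do not use that statement, and we assert minimality only relative to $P(T)$.

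For free actions with dense orbits, Coulbois and Hilion \cite{CH16} bound the number of projective classes of ergodic dual currents by $3N-5$. This bounds the number of minimal sublaminations, but currents need not detect the other quasi-minimal ones. The number $(3N-2)/4$ is the Levitt--Lustig bound for the number of attracting laminations of an automorphism \cite{Lev09}. Our weight $3\,\rk-2$ and our extremal surfaces come from that setting.

\subsection{The Case of a Surface Lamination}

A geodesic lamination on a compact hyperbolic surface is a finite union of minimal components and isolated leaves. For flows, the analogous finiteness of quasi-minimal sets goes back to Maier \cite{Mai43}. Non-closed minimal components fill disjoint subsurfaces. Each of these is a one-holed torus or has Euler characteristic at most $-2$. If the fundamental group is $\FN$, there is room for at most $N/2$ tori, and the total Euler characteristic is $1-N$. Together these facts give the bound $(3N-2)/4$.

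\subsection{The Case of a Very Small $\FN$-Tree}

In general we use free factor supports in place of subsurfaces. A lamination $M$ fails to fill $\FN$ exactly when some non-constant, locally constant function on $\partial\FN$ separates no leaf of $M$. For periodic leaves this criterion is due to Otal \cite{Ota92}; see also \cite{CM11}. The quotient of $\partial\FN$ by $L(T)$ is a dendrite, so such functions can be built from local data. The outcome is Theorem~\ref{T.Extension}. It implies that, beyond the peripheral leaves and some genuine surface laminations, adding an ordinary leaf to a sublamination always enlarges its support.

The difficulty comes from the points of $\bar T$ where whole arcs of leaves run in parallel. We handle these in Section~\ref{S.Arcs} by pushing arcs along leaves, as in the proof of Imanishi's theorem \cite{GLP94}. We use the index theorem of \cite{CH14}, but no further induction on systems of isometries. Section~\ref{S.Cutting} proves the extension theorem, and Sections~\ref{S.Counting} and~\ref{S.Diagonal} deduce Theorems~B and~A.

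\section{Background}

We write $G=\FN$ and fix a Cayley tree $R$ of $G$, with vertex set $G$.

\subsection{Laminations and Free Factors}

A \textbf{line} is a pair of distinct points of $\partial G$, or the geodesic of $R$ joining them. A \textbf{lamination} is a closed $G$-invariant set of lines, possibly empty. For $X\in\partial G$, let $\omega(X)$ be the lamination of those lines all of whose finite segments have translates arbitrarily far along a ray to $X$. For $l=(X,Y)$ we have
\begin{equation}\label{E.Closure}
\bar{Gl}=Gl\cup\omega(X)\cup\omega(Y).
\end{equation}
The line $l$ is \textbf{recurrent} if it belongs to $\omega(X)$ or to $\omega(Y)$.

A finitely generated subgroup $H$ \textbf{carries} the lines with both endpoints in $\partial H$. A \textbf{free factor system} is the family of non-trivial vertex stabilizers of a free splitting of $G$; we allow $\{G\}$. Distinct members have trivial intersection and disjoint boundaries. The lines carried by the members form a lamination. Every lamination $M$ is carried by a smallest free factor system $\CF(M)$ \cite[Corollary~2.6.5]{BFH00}. We say that $M$ \textbf{fills} if $\CF(M)=\{G\}$.

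\subsection{The Map $Q$ and Its Fibers}\label{SS.Q}

The lamination $L(T)$ is the intersection, over $\varepsilon>0$, of the closures of the sets of axes in $R$ of elements with translation length less than $\varepsilon$ in $T$. \emph{Unless we say otherwise, $T$ has dense orbits}, and we write $L=L(T)$ and $P=P(T)$. We denote stabilizers by $G_x$. We use the following results.

\begin{enumerate}
\item[(F1)] \cite{LL03,CHL07,CHL08,CHL09} Arc stabilizers are trivial. With the observers' topology, generated by directions, $\That=\bar T\cup\partial T$ is a dendrite whose connected subsets are the convex ones. There is a continuous equivariant surjection $Q:\partial G\to\That$ such that $u_ny\to Q(X)$ whenever $y\in\bar T$ and $u_n\in G$ tends to $X$. The leaves of $L$ are the lines $(X,Y)$ with $Q(X)=Q(Y)$. This common value $Q^2(X,Y)$ lies in $\bar T$, and $Q^2:L\to\bar T$ is continuous for the metric topology.
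\item[(F2)] \cite{GL95} Point stabilizers are finitely generated. There are finitely many orbits of branch points and of points with non-trivial stabilizer. At each $x$ there are finitely many $G_x$-orbits of directions.
\item[(F3)] \cite[Theorem~5.3]{CH14} Only finitely many orbits of points have three or more preimages under $Q$. For each $x$, the set $Q\inv(x)\ssm\partial G_x$ is a finite union of $G_x$-orbits.
\end{enumerate}

We call $Q\inv(x)$ the \textbf{fiber} of $x$, and a leaf $l$ lies \textbf{over} $Q^2(l)$. The fiber contains $\partial G_x$, whose points we call \textbf{peripheral}. Its other points are isolated in it, by (F3) and proper discontinuity of $G_x$ off $\partial G_x$.

If two convex subsets of $\That$ share at most one point, then so do their closures. Indeed, the interior of an arc in the closure of a convex set lies in that set.

The \textbf{peripheral trees} are the minimal subtrees in $R$ of the non-trivial groups $G_x$. Each vertex lies in finitely many of them. Distinct point stabilizers intersect trivially, so distinct peripheral trees have uniformly bounded overlap. Hence there is a constant $K$ with the following property: a ray or line all of whose segments of length $K$ lie in peripheral trees lies in a single peripheral tree.

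\subsection{Recurrent Leaves}

\begin{lem}\label{L.Rec}
\begin{enumerate}
\item[(a)] A point $X\in\partial G$ is peripheral if and only if $\omega(X)\subseteq P$.
\item[(b)] If $Q(X)\in\bar T$, then $\omega(X)\subseteq L$.
\item[(c)] Let $H\leq G$ be finitely generated. If some $y\in T$ with trivial stabilizer is an accumulation point of $Hy$, then $H$ carries a non-peripheral leaf of $L$. In particular $L\neq P$.
\item[(d)] Every sublamination of $L$ not contained in $P$ contains a quasi-minimal one.
\item[(e)] In a quasi-minimal lamination $\Lambda$, the leaves over any one point form a nowhere dense set. Moreover, $\Lambda$ is the orbit closure of a recurrent ordinary leaf.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the property of $K$.

(b) Up to translation, a line of $\omega(X)$ has endpoints $\lim u_n\inv X$ and $\lim u_n\inv$, for some vertices $u_n$ on the ray to $X$. By (F1), both are mapped by $Q$ to $\lim u_n\inv Q(X)$.

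(c) Take distinct $u_n\in H$ with $u_ny\to y$ and $u_n\to Z\in\partial H$. Then $Q(Z)=y$, so $Z$ is not peripheral. Apply (a) and (b), and note that conjugates of $H$ carry $\omega(Z)$.

(d) Every non-peripheral line has a translate containing one of finitely many segments of length $K$ that lie in no peripheral tree. By compactness and Zorn's lemma, there is a sublamination $M$ minimal among those not contained in $P$. A leaf of $M\ssm P$ has a non-peripheral endpoint $X$, and $\omega(X)=M$ by (a).

(e) Write $\Lambda=\omega(X)=\bar{Gl}$, where $X$ is an endpoint of the non-peripheral leaf $l$. Suppose that a non-empty open subset of $\Lambda$ lies over one point. It contains $u_n\inv l$ for some sequence $u_n\to X$. Then all the $u_nu_1\inv$ fix $Q^2(l)$, so $X$ is peripheral, contrary to (a).

By Baire's theorem, some ordinary leaf $l'$ has a dense orbit in $\Lambda$. By \eqref{E.Closure}, either $l$ is a translate of $l'$, or $l\in\omega(X')$ for an endpoint $X'$ of $l'$. In both cases $l'$ is recurrent.
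\end{proof}

\subsection{Mixing Properties and Transverse Coverings}\label{SS.Mixing}

A \textbf{transverse family} is an invariant family of non-degenerate subtrees, any two of which share at most one point. It is a \textbf{transverse covering} if its members are closed and every arc is covered by finitely many of them. The \textbf{skeleton} of a transverse covering is a simplicial tree. Its vertices are the members $Y$ and the points $x$ that lie in two members, with an edge $(x,Y)$ when $x\in Y$. The action on the skeleton is minimal, point stabilizers of $T$ are elliptic in it, and each vertex group is generated by a finite set together with finitely many incident edge groups \cite[Section~1]{Gui08}.

A tree is indecomposable if and only if it has no transverse family of proper subtrees \cite[Lemma~4.1]{Rey11}. In a mixing tree, the translates of the closure of any member of a transverse family form a transverse covering.

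We also need three structure theorems, which do not assume dense orbits.

\begin{enumerate}
\item[(F4)] \cite{Lev94} A very small tree is a graph of actions whose vertex actions have dense orbits or are points, and whose edges have positive length.
\item[(F5)] \cite[Main Theorem and its relative version, Theorem~5.1]{Gui08} Let a finitely generated group $A$ act minimally and non-trivially on an $\R$-tree with trivial arc stabilizers. Suppose that $A$ has no free splitting relative to a given finite family of elliptic subgroups. Then the tree is a graph of actions whose vertex actions are simplicial, or are actions with dense orbits on a line, or are dual to arational measured foliations on compact $2$-orbifolds. The last kind are indecomposable.
\item[(F6)] \cite[Lemma~4.9]{Hor} Let $\CF$ be a free factor system of $G$. Let $T$ be a non-simplicial very small tree whose non-trivial point stabilizers are the members of $\CF$. Suppose that every proper free factor relative to $\CF$ that is not a member of $\CF$ acts simplicially on its minimal subtree. Then $T$ is mixing.
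\end{enumerate}

\section{Arcs in the Limit Set}\label{S.Arcs}

\subsection{Passages and Thick Directions}

For $x\in\bar T$, let $R_x\subseteq R$ be the union of the leaves over $x$. Let $\core(x)$ be the convex hull of the vertices of valence at least three in $R_x$. By (F3), finitely many orbits of points have non-empty core, and $G_x$ acts cocompactly on $\core(x)$. A non-empty core contains the peripheral tree of $x$, if there is one.

For a finite subtree $S$ of $R$, possibly a single vertex, put
\[
\Omega_S=\{x\mid R_x\cap S\neq\emptyset\},\qquad
\Sigma_S=\{x\mid \core(x)\cap S\neq\emptyset\}.
\]
The set $\Omega_S$ is compact for the metric topology, and $\Sigma_S$ is finite.

The \textbf{passage} through $S$ of a line meeting $S$ is the pair of edges by which it leaves $S$. Let $x\in\Omega_S\ssm\Sigma_S$. All leaves over $x$ that meet $S$ have the same passage, which we call the passage of $x$. They also \emph{share an endpoint}, because $\core(x)$ lies beyond at most one of the two edges. The leaves with a given passage form a compact set. Therefore the passage is locally constant on $\Omega_S\ssm\Sigma_S$.

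A direction $\eta$ at $x\in\bar T$ is \textbf{thick} if it is represented by an arc $[x,y]$ contained in some $\Omega_S$. For each $S'\supseteq S$, the points of $(x,y]$ close to $x$ all have the same passage through $S'$. These passages determine a leaf $l_\eta$ over $x$, which depends only on $\eta$ and does so equivariantly. We call it a \textbf{thick leaf}. The construction has the following property.

\begin{enumerate}
\item[$(*)$] Suppose that $[x,y]\subseteq\Omega_S$ and that $(x,y]$ misses $\Sigma_S$. Then the points of $(x,y]$, and the leaves $l_{\eta}$ for all directions $\eta$ represented by subarcs of $[x,y]$, have the same passage through $S$.
\end{enumerate}

\begin{lem}\label{L.Push}
Let $\eta$ be a thick direction at $x$, and let $X$ be either endpoint of $l_\eta$. Then $X$ is not peripheral, and $\omega(X)=\bar{Gl_\eta}$. Moreover, every arc representing $\eta$ contains points $s\neq x$, arbitrarily close to $x$, such that the direction $\delta$ at $s$ pointing to $x$ is thick and $\bar{Gl_\delta}=\bar{Gl_\eta}$.
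\end{lem}

\begin{proof}
Let $v_0,v_1,\dots$ be consecutive vertices of $l_\eta$ tending to $X$. Take a short arc $[x,y]\subseteq\Omega_{v_0}$ representing $\eta$, such that $(x,y]$ misses $\Sigma_{v_0}$. If $(x,y]$ missed every $\Sigma_{v_n}$, then $(*)$ would put $X$ in the fiber of $y$. So there is a least $n\geq1$ such that $(x,y]$ contains a point $s\in\Sigma_{v_n}$. As $y\to x$ we have $n\to\infty$.

By $(*)$, the arc $[x,y]$ lies in $\Omega_{v_n}$, and the direction $\delta$ at $s$ pointing to $x$ satisfies $l_\delta\supseteq[v_0,v_n]$. The vertex $v_n$ is in $\core(s)$ and $v_{n-1}$ is not. Hence $l_\delta$ is not peripheral, and $v_n$ is an endpoint of $l_\delta\cap\core(s)$. By (F2) and (F3), the triples $(s,\delta,v_n)$ fall into finitely many orbits.

Letting $y\to x$, we obtain triples
\[
(s_j,\delta_j,v_{n_j})=g_j(s,\delta,u),\qquad s_j\to x,\quad n_j\to\infty,
\]
for one fixed triple $(s,\delta,u)$. The arcs $g_j\inv[s_j,x]$ lie in $\Omega_u$, represent $\delta$, and have lengths tending to $0$. By $(*)$, $g_j\inv l_\eta\to l_\delta$. Since $g_ju\to X$ along $l_\eta$, this gives $l_\delta\in\omega(X)$. In particular $X$ is not peripheral.

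Applying $(*)$ to the arcs $[x,s_j]$ gives $g_jl_\delta\to l_\eta$. Therefore $\bar{Gl_\eta}\subseteq\bar{Gl_\delta}\subseteq\omega(X)\subseteq\bar{Gl_\eta}$.
\end{proof}

\subsection{Thick Laminations}

The \textbf{pieces} of $S$ are the non-degenerate components of $\Omega_S\ssm\Sigma_S$.

\begin{prop}\label{P.Thick}
Let $S$ be a finite subtree of $R$.
\begin{enumerate}
\item[(a)] At each point there are finitely many thick directions whose leaves meet $S$. Moreover, $S$ has finitely many pieces.
\item[(b)] For a piece $E$, all directions represented by arcs of $\bar E$ have leaves with the same orbit closure $\Lambda_E$.
\item[(c)] The lamination $\Lambda_E$ is minimal and consists of thick leaves.
\end{enumerate}
\end{prop}

\begin{proof}
(a) A thick leaf $l_\eta$ over $x$ has no endpoint in $\partial G_x$. So only finitely many of its $G_x$-translates meet $S$, and (F2) gives the first assertion. It follows that each component of $\Omega_S$ contains finitely many pieces. Every non-degenerate component of $\Omega_S$ contains a non-degenerate component of $\Omega_v$ for some vertex $v\in S$. It is therefore enough to show that $\Omega_v$ has finitely many of these.

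The components of $\Omega_v$ that meet $\Sigma_v$ contain finitely many pieces in total. Let $\varepsilon>0$ be a lower bound for the diameters of those pieces. By equivariance, it works for every $v$.

Suppose that $C$ is a non-degenerate component of $\Omega_v$ of diameter less than $\varepsilon$. It misses $\Sigma_v$, so it has a constant passage. Let $vv'$ be an edge of this passage, and let $C'\supseteq C$ be the corresponding component of $\Omega_{v'}$. A piece of $C'$ that meets $C$ has $v'v$ in its passage. Hence it lies in $\Omega_v$, and thus in $C$. By the choice of $\varepsilon$, the component $C'$ must miss $\Sigma_{v'}$. It is then a single piece, so $C'=C$.

Repeating this with the other edge of the passage through $v'$, and so on, we find a ray contained in $R_y$ for all $y\in C$. Its endpoint would lie in several fibers, which is absurd. So all non-degenerate components of $\Omega_v$ have diameter at least $\varepsilon$. A compact subset of an $\R$-tree cannot contain infinitely many disjoint arcs of length $\varepsilon/2$, and (a) follows.

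(b) By Lemma~\ref{L.Push}, it suffices to treat directions of $E$ based at points of $E$. Let $\Lambda$ be the orbit closure for one of them. Let $Z$ be the set of points of $E$ over which some leaf of $\Lambda$ meets $S$. It is non-empty and closed in $E$.

Let $y\in Z$, and let $\eta$ be a direction of $E$ at $y$. Then $l_\eta$ shares an endpoint $X$ with a leaf of $\Lambda$. By Lemma~\ref{L.Push}, $\bar{Gl_\eta}=\omega(X)\subseteq\Lambda$, and $Z$ accumulates at $y$ along every arc of $E$ representing $\eta$. So for $y'\in E$, the last point of $Z$ on $[y,y']$ is $y'$. Thus $Z=E$, and all the orbit closures lie in $\Lambda$. By symmetry they are equal.

(c) Let $\eta_n$ be directions of $\bar E$ at points $y_n\to y$. After passing to a subsequence, either $\eta_n$ is constant, or all the $y_n$ lie in one direction $\eta$ of $\bar E$ at $y$. In the second case $l_{\eta_n}\to l_\eta$, by $(*)$. So the leaves of the directions of $\bar E$ form a compact set. By (a) and (b), the thick leaves with orbit closure $\Lambda_E$ then form a closed invariant set. This set must be $\Lambda_E$.
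\end{proof}

We call the laminations $\Lambda_E$ \textbf{thick}. There are finitely many of them, and they are quasi-minimal and disjoint from $P$.

\section{Cutting}\label{S.Cutting}

\subsection{Cuts and Free Factors}

A \textbf{cut} is a locally constant function $f:\partial G\to\Z/2$. It \textbf{separates} the line $(X,Y)$ if $f(X)\neq f(Y)$. The lines that it separates form a compact open set. For a lamination $M$, an \textbf{$M$-cut} is a cut that separates no leaf of $M$. Any locally constant function on a closed subset of $\partial G$ extends to a cut.

Every cut $f$ is \textbf{supported} by some finite subtree $S$, meaning that $f$ is constant on the ends of each component of $R\ssm S$. Let $\Omega_f\subseteq\Omega_S$ be the compact set of points on whose fibers $f$ is not constant. On the fiber of a point of $\Omega_S\ssm\Sigma_S$, the function $f$ is determined by the passage. Consequently, the directions of arcs in $\Omega_f$ are exactly the thick directions $\eta$ such that $f$ separates $l_\eta$.

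\begin{lem}\label{L.Support}
A line is carried by $\CF(M)$ if and only if no $M$-cut separates it.
\end{lem}

\begin{proof}
Take a free splitting that defines $\CF(M)$. Each of its edges divides $\partial G$ into two clopen sets and so defines an $M$-cut. These cuts separate every line not carried by $\CF(M)$.

For the converse, we restrict to a member of $\CF(M)$. It then suffices to show that $M$ does not fill when there is a non-constant $M$-cut $f$. Let $S$ support $f$. Extend $f$ to the vertices of $R$, keeping it constant on each component of $R\ssm S$. For $p\in G\cup\partial G$, call $(f(g\inv p))_{g\in G}$ the pattern of $p$. The two ends of a leaf of $M$ have the same pattern.

Suppose that distinct points $X,Y\in\partial G$ have the same pattern, and let $v$ be a vertex of the line $(X,Y)$. If $v\notin gS$, then one of the rays $[v,X)$ and $[v,Y)$ misses $gS$. So the patterns of $v$ and $X$ agree, except at the finitely many $g$ with $v\in gS$.

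Now divide $\partial G$ into classes according to pattern. The classes are closed, and each vertex lies in the convex hulls of finitely many of those with more than one point. Hence these classes form finitely many orbits, and the stabilizer of each acts cocompactly on its hull. They are therefore the translates of $\partial H_1,\dots,\partial H_m$, for some finitely generated subgroups $H_i$. The conjugates of the $H_i$ carry $M$.

The function $f$ on $G$ defines a non-zero class in $H^1(G;(\Z/2)G)$. It differs at only finitely many $g$ from the function $g\mapsto f(g\partial H_i)$, which is invariant under right multiplication by $H_i$. So the class restricts to zero on each $H_i$. Swarup's relative form of Stallings' theorem \cite{Swa77} says that a finitely generated group with such a class splits non-trivially over a finite subgroup, with all the $H_i$ elliptic. Thus $M$ does not fill.
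\end{proof}

For a finitely generated subgroup $A$, put $D_A=Q(\partial A)$. The next lemma is close to Reynolds' construction of transverse families from free factors \cite{Rey12}.

\begin{lem}\label{L.DA}
Let $M\subseteq L$ be a lamination. For $A\in\CF(M)$, the set $D_A$ is convex. For distinct $A,B\in\CF(M)$, the sets $D_A$ and $D_B$ share at most one point.
\end{lem}

\begin{proof}
A disconnection of $D_A$ would give an $M$-invariant non-constant cut of $\partial A$. The leaves of $M$ carried by $A$ fill $A$, so Lemma~\ref{L.Support} for $A$ excludes this.

Suppose that $D_A\cap D_B$ contains an arc. Over each of its points there is a leaf from $\partial A$ to $\partial B$. All these leaves meet one finite subtree $S$, so the arc lies in $\Omega_S$. One of the leaves is ordinary, and it is then thick. By Lemma~\ref{L.Push} it belongs to $\omega(X)$, where $X\in\partial A$ is its endpoint. So it is carried by a conjugate of $A$, which is impossible.
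\end{proof}

\subsection{Gluing and Localizing}

\begin{lem}\label{L.Glue}
Let $C\subseteq\That$ be closed and connected. For each $y\in C$, let $\phi_y$ be a $\Z/2$-valued function on the fiber of $y$. Suppose that each point of $C$ has a neighborhood in $C$ over which some cut induces every $\phi_y$ up to a constant. Then a single cut induces every $\phi_y$ up to a constant.
\end{lem}

\begin{proof}
Take a finite open cover $(V_i)$ of $C$ with such cuts $f_i$. The function $f_i+f_j$ is constant on the fibers over $V_i\cap V_j$. As $Q$ is a closed surjection, it descends to a locally constant function $c_{ij}$ on $V_i\cap V_j$. The $c_{ij}$ form a \v Cech cocycle. Since $C$ is a dendrite, $\check H^1(C;\Z/2)=0$. After refining the cover, we can therefore write $c_{ij}=c_i+c_j$. The functions $f_i+c_i\circ Q$ glue to a locally constant function on $Q\inv(C)$, which we extend to a cut.
\end{proof}

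\begin{lem}\label{L.Local}
Let $M\subseteq L$ be a lamination, $f$ a cut and $x\in\Omega_f$. Suppose that $f$ separates no leaf of $M$ lying over the component of $x$ in $\Omega_f$. Then some $M$-cut agrees with $f$ on the fiber of $x$.
\end{lem}

\begin{proof}
Let $B$ be the compact set of points over which $f$ separates a leaf of $M$. For $b\in B$, choose $z\in(x,b)$ outside $\Omega_f$, and take the direction at $z$ containing $b$. Finitely many such directions $d_i$, based at points $z_i$, cover $B$. None of them contains $x$, so any two are nested or disjoint, and we keep only the maximal ones.

On $Q\inv(d_i)$, replace $f$ by the constant value that it takes on the fiber of $z_i$. The frontier of $Q\inv(d_i)$ lies in that fiber. So the new function is locally constant, and it is the required $M$-cut.
\end{proof}

\subsection{Extending Cuts}

Let $P^+$ be the union of $P$ and of the thick laminations carried by $\CF(P)$. Thus $\CF(P^+)=\CF(P)$.

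\begin{thm}\label{T.Extension}
Let $M$ be a lamination with $P^+\subseteq M\subseteq L$. Let $\phi$ be a locally constant $\Z/2$-valued function on the fiber of a point $x$. If $\phi$ separates no leaf of $M$, then it extends to an $M$-cut.
\end{thm}

\begin{proof}
We may assume that $\phi$ is not constant. By Proposition~\ref{P.Thick}(a), there are finitely many thick directions $\eta_1,\dots,\eta_m$ at $x$ whose leaves are separated by $\phi$; possibly $m=0$. Let $\Lambda_i$ be the thick lamination containing $l_{\eta_i}$. It is minimal and not contained in $M$. So it is disjoint from $M$, and $\CF(P)$ carries none of its leaves. By Lemma~\ref{L.Support}, some $P$-cut $f_i$ separates $l_{\eta_i}$. Let $S$ support all the $f_i$.

Let $\Theta_i$ be the set of points over which $f_i$ separates a leaf of $\Lambda_i$. By Proposition~\ref{P.Thick}, it is a finite union of closures of pieces of $S$. Its directions are the thick directions whose leaves belong to $\Lambda_i$ and are separated by $f_i$. Let $C_i$ be the intersection of $\eta_i$ with the component of $x$ in $\Theta_i$. Then
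\[
C=\{x\}\cup C_1\cup\dots\cup C_m
\]
is a compact tree.

Put $\phi_x=\phi$. For $y\in C_i$ we define a locally constant function $\phi_y$ on the fiber of $y$ with two properties:
\begin{enumerate}
\item[(i)] $\phi_y$ separates no leaf of $M$;
\item[(ii)] $\phi_y$ separates a thick leaf over $y$ if and only if that leaf belongs to $\Lambda_i$ and is separated by $f_i$.
\end{enumerate}

If $y\notin\Sigma_S$, let $\phi_y$ be the restriction of $f_i$. The leaves over $y$ that it separates share an endpoint $X$, and one of them is in $\Lambda_i$. Hence $\omega(X)=\Lambda_i$, which gives (i) and (ii).

If $y\in\Sigma_S$, let $c$ be the constant value of $f_i$ on $\partial G_y$, with $c=0$ when $G_y$ is trivial. On the fiber of $y$, the function $f_i+c$ is non-zero at only finitely many points, all of them isolated. Put
\[
\phi_y(X)=\begin{cases} f_i(X)+c&\text{if }\omega(X)=\Lambda_i,\\ 0&\text{otherwise.}\end{cases}
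\]
This function vanishes at the endpoints of leaves of $M$, which gives (i). Property (ii) follows from Lemma~\ref{L.Push}.

We check the hypothesis of Lemma~\ref{L.Glue}. Near a point of $C_i\ssm\Sigma_S$, the cut $f_i$ works. Let $y$ be one of the finitely many other points of $C$. Extend $\phi_y$ to a cut $h$, supported by some $S'\supseteq S$. By $(*)$, each point $y'\neq y$ of $C$ close to $y$ has the same passage through $S'$ as $l_\eta$, where $\eta$ is the direction at $y$ containing $y'$. Both $h$ and the relevant $f_i$ separate $l_\eta$. So they agree up to a constant on the fiber of $y'$, and $h$ works near $y$.

We obtain a cut $f$ that extends $\phi$ and induces each $\phi_y$ up to a constant. Suppose that an arc of $\Omega_f$ starts at a point $y\in C$. Its direction at $y$ is thick, and $\phi_y$ separates the corresponding leaf. By (ii), or by the choice of the $\eta_i$ when $y=x$, this is a direction of $C$. So no arc of $\Omega_f$ leaves $C$, and the component of $x$ in $\Omega_f$ lies in $C$. By (i), Lemma~\ref{L.Local} applies.
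\end{proof}

A fiber is \textbf{$M$-connected} if every locally constant $\Z/2$-valued function on it that separates no leaf of $M$ is constant. Theorem~\ref{T.Extension} and Lemma~\ref{L.Support} give:

\begin{cor}\label{C.Key}
Let $M$ be a lamination with $P^+\subseteq M\subseteq L$. Every ordinary leaf carried by $\CF(M)$ belongs to $M$. If $M$ fills, then every fiber is $M$-connected.\qed
\end{cor}

\section{Counting Sublaminations}\label{S.Counting}

Define the \textbf{weight} of a free factor system by
\[
w(\CF)=\sum_{[A]}\,(3\,\rk A-2),
\]
the sum being over the conjugacy classes of members. Suppose that $\CF'$ carries $\CF$. Each $H\in\CF'$ can be written $H=A_1*\dots*A_p*F_r$, where the $A_i$ represent the classes of members of $\CF$ contained in $H$. The class of $H$ contributes
\begin{equation}\label{E.Weight}
3r+2p-2
\end{equation}
to $w(\CF')-w(\CF)$. This number is positive unless $H\in\CF$. So $w$ is strictly increasing, and it is at most $3N-2$.

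\subsection{Surface Actions}

\begin{prop}\label{P.Surface}
Let $A\in\CF(P)$ have rank $n$. Either $A$ is elliptic, or its minimal subtree $T_A$ has a transverse covering by trees dual to arational foliations on compact surfaces. The conjugates of $A$ carry at most $(3n-2)/4$ thick laminations.
\end{prop}

\begin{proof}
If $A$ is elliptic, it carries no thick leaf. Otherwise we apply (F5) to $T_A$. By minimality of $\CF(P)$, the group $A$ has no free splitting relative to the point stabilizers that it contains. An edge in a simplicial vertex action would give such a splitting. A free group has no faithful isometric action with dense orbits on a line. As $A$ is torsion-free, only surfaces remain.

Let $W_1,\dots,W_q$ be these surfaces, one for each orbit. No edge group of the skeleton is trivial, so each is a boundary subgroup of a surface group. The other vertex groups are non-trivial free groups. Computing Euler characteristics gives $\sum|\chi(W_j)|\leq n-1$.

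Among surfaces with boundary and $\chi=-1$, only the one-holed torus has an arational foliation; see \cite{Sch82} for the non-orientable ones. Let $t$ of the $W_j$ be one-holed tori. Abelianizing their groups and killing everything else maps $A$ onto $\Z^{2t}$. Hence $2t\leq n$, and
\[
q\leq t+\frac{n-1-t}{2}\leq\frac{3n-2}{4}.
\]

Suppose that $\Lambda_E$ is carried by the conjugates of $A$. Then countably many translates of $D_A$ cover $E$, so one of them contains an arc of $E$. Since $D_A$ lies in the closure of $T_A$ in $\That$, a translate of a subarc lies in one of the surface trees. Any two arcs in a surface tree have overlapping translates, by indecomposability. So distinct thick laminations use distinct orbits of surface trees, and there are at most $q$ of them.
\end{proof}

\subsection{One-Edge Extensions}

\begin{lem}\label{L.OneEdge}
Let $P\subseteq M\subseteq L$ be a lamination. Let $H$ be a member of a free factor system carrying $\CF(M)$, and suppose that $(p,r)$ is $(2,0)$ or $(1,1)$ in the notation above. Then every recurrent non-peripheral leaf of $L$ carried by $H$ is carried by $\CF(M)$.
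\end{lem}

\begin{proof}
Let $\CS$ be the Bass--Serre tree of the splitting $H=A*B$ or $H=A*\langle t\rangle$. Its vertices are identified with members of $\CF(M)$. An edge $e$ divides $\partial H$ into clopen sets $\partial_+$ and $\partial_-$. Let $Y_\pm$ be the convex hull of the sets $D_{A'}$, where $A'$ runs over the vertices on the corresponding side of $e$. Then $Q(\partial_\pm)$ lies in the closure of $Y_\pm$. We claim that $Y_+$ and $Y_-$ share at most one point.

Suppose first that the sets $D_{A'}$ of adjacent vertices meet. Then $Y_\pm$ is the union of those sets. By Lemma~\ref{L.DA}, the convex set $Y_+\cap Y_-$ is countable, which proves the claim.

Otherwise, each edge of $\CS$ determines a \emph{bridge}, the shortest arc joining the sets of its two vertices. Consider two distinct edges at a vertex $A'$. If they are in the same $A'$-orbit, their bridges leave $D_{A'}$ in distinct directions, because arc stabilizers are trivial.

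If they are in different orbits, then $H=A*\langle t\rangle$, and their bridges may leave in the same direction. In that case we can choose $t$ so that, up to translation, these bridges are $[z,tz]$ and $[z,t\inv z]$. Every overlap at a vertex is then a translate of this one. The element $t$ is hyperbolic, since $P\subseteq M$ and $t$ is not conjugate into $A$. So the overlap is the segment from $z$ to the axis of $t$, and it is shorter than half a bridge.

Now follow a reduced path of $\CS$ by concatenating bridges and segments in the sets $D_{A'}$. The only backtracking consists of these overlaps, so the resulting geodesic contains the midpoint of each bridge in its interior. The midpoint of the bridge of $e$ therefore separates $Y_+$ from $Y_-$. The claim follows.

Thus all leaves of $L$ from $\partial_-$ to $\partial_+$ lie over a single point. Let $l$ be a recurrent non-peripheral leaf carried by $H$. The conjugates of $H$ carry $\bar{Gl}$, and they have disjoint, locally finite minimal subtrees at infinity: each compact set of lines meets only finitely many of the disjoint closed sets of lines that they carry. So the leaves of $\bar{Gl}$ from $\partial_-$ to $\partial_+$ form an open subset of $\bar{Gl}$. By Lemma~\ref{L.Rec}(e), this subset is empty. Hence $l$ crosses no edge of $\CS$.
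\end{proof}

\subsection{The Optimal Bound}

\begin{proof}[Proof of Theorem~B]
Assume first that $T$ has dense orbits. Let $k_0$ be the number of thick laminations in $P^+$. By Proposition~\ref{P.Surface}, $w(\CF(P^+))\geq4k_0$.

Let $l_1,\dots,l_m$ be ordinary leaves outside $P^+$ with distinct orbit closures. Order them so that $l_j\notin\bar{Gl_i}$ for $i<j$, and put
\[
M_j=P^+\cup\bar{Gl_1}\cup\dots\cup\bar{Gl_j}.
\]
By Corollary~\ref{C.Key}, the system $\CF(M_{j-1})$ does not carry $l_j$. So the weight increases by at least $1$ from $\CF(M_{j-1})$ to $\CF(M_j)$.

Suppose that $l_j$ is recurrent, and consider the member $H$ of $\CF(M_j)$ carrying it. Here $(p,r)\neq(1,0)$. Also $(p,r)\neq(0,1)$, because a periodic leaf of $L$ is peripheral. Lemma~\ref{L.OneEdge} excludes $(2,0)$ and $(1,1)$. In all remaining cases \eqref{E.Weight} is at least $4$.

By Lemma~\ref{L.Rec}(e), every quasi-minimal lamination, other than the $k_0$ in $P^+$, is the orbit closure of a recurrent ordinary leaf outside $P^+$. Non-recurrent ordinary leaves also lie outside $P^+$. By \eqref{E.Closure}, two of them have the same orbit closure only if they are in the same orbit. If $k'$ is the number of their orbits, we conclude that
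\[
4k+k'\leq3N-2.
\]

Now let $T$ be arbitrary. Collapse the edges of the decomposition (F4) to obtain a tree $T'$. It is a point or belongs to $\barcvn$ and has dense orbits. An element of small translation length in $T$ lies in a vertex group, so each leaf $l$ of $L(T)$ is carried by a vertex group $G_v$. If $T'$ is a point, all these groups are elliptic and $k=0$.

Otherwise $L(T)\subseteq L(T')$, since the collapse is $1$-Lipschitz. If $l$ is also carried by a point stabilizer of $T'$, then it is carried by the intersection of that stabilizer with $G_v$. This finitely generated group is elliptic in $T$, because the vertex tree embeds in $T'$. So every quasi-minimal sublamination of $L(T)$ is quasi-minimal for $T'$, and the bound follows.

Finally, write $N=2g+b-1$ with $b\in\{1,2\}$. An orientable surface of genus $g$ with $b$ boundary components contains $g$ one-holed tori and $\lfloor(g+b-2)/2\rfloor$ four-holed spheres, all disjoint and essential. The total number is $\lfloor(3N-2)/4\rfloor$. Fill each of these subsurfaces with a minimal measured lamination. The tree dual to their union is very small and has dense orbits. Each component is a minimal non-peripheral sublamination of its dual lamination.
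\end{proof}

\section{Diagonal and Peripheral Leaves}\label{S.Diagonal}

\subsection{Mixing Trees}

\begin{prop}\label{P.Forward}
Suppose that $T$ is mixing and does not split freely. Let $\Lambda$ be the closure of the set of ordinary leaves. Then (M1) and (M2) hold, $\Lambda\cup P$ fills, and every fiber is $(\Lambda\cup P)$-connected. Moreover, $\Lambda$ is the set of regular leaves. If $P$ does not fill, the members of $\CF(P)$ are the non-trivial point stabilizers.
\end{prop}

\begin{proof}
Let $P\subseteq M\subseteq L$ be a lamination that does not fill. We first show that every $A\in\CF(M)$ is elliptic. If $A$ is not, then $Y=D_A\cap T$ is a non-degenerate closed subtree. By Lemma~\ref{L.DA}, its stabilizer is $A$ and its translates form a transverse family with more than one member. By mixing, they form a transverse covering.

Let $x$ lie in two of the translates. The group $G_x$ is trivial or lies in a single member of $\CF(M)$. So it intersects the stabilizer of one of the two translates trivially, and $T$ splits freely. This contradiction shows that $A$ is elliptic. It follows that $M=P$, and that the last assertion of the proposition holds.

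Now let $l$ be a non-peripheral leaf, and put $M=\bar{Gl}\cup P$. We have just seen that $M$ fills. We claim that $M\supseteq P^+$. If $P$ does not fill, then $P^+=P$. If $P$ fills, then $P^+$ contains all ordinary leaves, by Corollary~\ref{C.Key}. By mixing and Proposition~\ref{P.Thick}(b), there is at most one thick lamination. By Lemma~\ref{L.Rec}(d,e), $M$ contains an ordinary leaf. So $M$ meets this thick lamination, and therefore contains it.

By Corollary~\ref{C.Key}, every fiber is $M$-connected, and $\bar{Gl}$ contains all ordinary leaves. Ordinary leaves exist by Lemma~\ref{L.Rec}, so (M1) holds. Taking $l$ ordinary gives $M=\Lambda\cup P$.

A diagonally closed lamination containing $\Lambda\cup P$ induces on each fiber $Q\inv(x)$ an equivalence relation with closed classes. The set $\partial G_x$ lies in one class. A class that misses $\partial G_x$ is finite, hence clopen, hence equal to the whole fiber. So there is only one class, which proves (M2).

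By (M1) and Lemma~\ref{L.Rec}(d), $\Lambda$ is quasi-minimal. By Lemma~\ref{L.Rec}(e), all its leaves are regular. Conversely, let $S$ be a segment of a regular leaf, containing at least one edge. Then $S$ lies in a leaf over some point $x\notin\Sigma_S$ whose peripheral tree, if any, misses $S$. Since the fiber of $x$ is $(\Lambda\cup P)$-connected, some leaf of $\Lambda\cup P$ over $x$ crosses an edge of $S$. This leaf is not peripheral, and it contains $S$. So every regular leaf is in $\Lambda$.
\end{proof}

A point with trivial stabilizer has a finite fiber. If that fiber is $(\Lambda\cup P)$-connected, all leaves over the point are diagonal over $\Lambda$. By (F3), those that are not ordinary form finitely many orbits.

\begin{prop}\label{P.Backward}
If $L$ is minimal up to diagonal and peripheral leaves, then $T$ is mixing and does not split freely.
\end{prop}

\begin{proof}
By (M1) and Lemma~\ref{L.Rec}(d), $\Lambda$ is quasi-minimal. Let $f$ be a $(\Lambda\cup P)$-cut. The lines separated by no translate of $f$ form a diagonally closed lamination, which contains $L$ by (M2). So $f$ descends to the connected space $\That$ and is constant. Thus $\Lambda\cup P$ fills.

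Suppose that $T$ splits freely. A skeleton edge with trivial stabilizer defines a non-constant $P$-cut $f$. The members of the covering on the two sides of this edge form two convex sets sharing one point. By (F1), the two level sets of $f$ are mapped by $Q$ into the closures of these convex sets. So $\Omega_f$ has at most one point. By Lemma~\ref{L.Rec}(e), $f$ is a $(\Lambda\cup P)$-cut, a contradiction.

It remains to prove mixing. Suppose first that $P$ fills. By Proposition~\ref{P.Surface}, $T$ has a transverse covering by surface trees. The stabilizer of each one carries a non-peripheral leaf, by Lemma~\ref{L.Rec}(c). By (M1), its conjugates carry $\Lambda$. If there were two orbits of surface trees, every leaf of $\Lambda$ would lie over a point common to the closures of two members. There are only countably many such points, which contradicts Lemma~\ref{L.Rec}(e) and Baire's theorem. So there is one orbit of indecomposable trees, and $T$ is mixing.

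Suppose now that $P$ does not fill. A proper free factor system carrying $P$ cannot carry a non-peripheral leaf of $L$, since by (M1) it would then carry $\Lambda\cup P$. By Proposition~\ref{P.Surface} and Lemma~\ref{L.Rec}(c), the members of $\CF(P)$ are elliptic. Hence they are the non-trivial point stabilizers. By (F4) and Lemma~\ref{L.Rec}(c), every other proper free factor relative to $\CF(P)$ acts simplicially on its minimal subtree. By (F6), $T$ is mixing.
\end{proof}

\subsection{Decomposable Trees}

\begin{rem}\label{R.Example}
\normalfont
Let $Y$ be dual to an arational foliation on a two-holed torus. The fundamental group has a basis $a,b,c$ in which $c$ is a boundary curve. Put $c=u^2$, and form a graph of actions for $F_3=\langle a,b,u\rangle$ with vertex trees $Y$ and a point fixed by $u$. The resulting tree is mixing, and it is not indecomposable.

It does not split freely either. Indeed, each member of a transverse covering is a union of copies of $Y$. At a point where two copies meet, a conjugate of $c$ preserves both of them. So the dual lamination is minimal up to diagonal and peripheral leaves, and the theorem of \cite{CHR} does not extend word for word.
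\end{rem}

\begin{lem}\label{L.Decomposable}
Let $L$ be minimal up to diagonal and peripheral leaves. If $T$ is not indecomposable, then neither is $\Lambda$.
\end{lem}

\begin{proof}
Since $T$ is mixing, it has a transverse covering by the translates of a proper subtree $Y$. The stabilizer $G_Y$ need not be finitely generated. It is, however, generated by a finite set together with subgroups of $G_{x_1},\dots,G_{x_n}$, for some points $x_i\in Y$ with non-trivial stabilizer. Choose a finite subtree $S\subseteq R$ that contains $1$ and the finite generating set and meets the peripheral trees of the $x_i$. Let $R_Y$ be the union of the $G_Y$-translates of $S$ and of these peripheral trees. It is a $G_Y$-invariant subtree. Put $R_{gY}=gR_Y$.

Every vertex of $R_Y$ lies in $G_YF$ or in some $G_YG_{x_i}F$, for a fixed finite set $F$. By (F1), $Q$ therefore maps the ends of $R_Y$ into the closure of $Y$ in $\That$.

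We claim that a segment $\sigma$ contained in no peripheral tree lies in only finitely many of the trees $R_{Y'}$. Suppose that $\sigma\subseteq R_{Y'}$. One possibility is that $\sigma$ meets $gS$ for some $g$ with $gY=Y'$, and there are finitely many such $g$. Otherwise $\sigma$ meets the peripheral trees of two distinct points of $Y'$. There are finitely many such pairs of points, and each pair determines $Y'$. This proves the claim.

Let $U_{Y'}$ be the set of non-peripheral leaves of $L$ contained in $R_{Y'}$. By the claim, these sets form a locally finite family of closed subsets of $L\ssm P$.

They are not empty. To see this, choose $y\in Y$ with trivial stabilizer and lying in no other member of the covering. By mixing, $y$ is an accumulation point of $G_Yy$. So $y=Q(Z)$ for some end $Z$ of $R_Y$. By Lemma~\ref{L.Rec}(a,b), $\omega(Z)$ contains a non-peripheral leaf of $L$. By the claim, this leaf lies in some $R_{Y'}$.

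By (M1), the sets $U_{Y'}$ cover $\Lambda\ssm P$. The leaves belonging to two of them, together with $P$, form a lamination that lies over countably many points. By (M1) and Lemma~\ref{L.Rec}(e), this lamination is $P$. So the sets $U_{Y'}\cap\Lambda$ form a non-trivial invariant partition of $\Lambda\ssm P$ into open sets.
\end{proof}

\subsection{Indecomposable Trees and the Main Result}

An indecomposable tree is mixing and does not split freely, so Proposition~\ref{P.Forward} applies to it.

\begin{prop}\label{P.Indecomposable}
If $T$ is indecomposable, then so is $\Lambda$.
\end{prop}

\begin{proof}
Consider an invariant partition of $\Lambda\ssm P$ into open sets, which we call parts. It suffices to find an arc $I\subseteq T$ and a part $U$ such that
\begin{equation}\label{E.Overlap}
gI\cap g'I\text{ is an arc}\quad\Longrightarrow\quad gU=g'U.
\end{equation}
Indeed, indecomposability of $T$ then gives $gU=U$ for all $g$, and (M1) gives $U=\Lambda\ssm P$.

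If there is a thick lamination, it equals $\Lambda$. By $(*)$, the leaves of all directions along a short enough arc $I$ in a piece lie in one part $U$. This gives \eqref{E.Overlap}.

From now on, assume that no direction is thick. Then $P^+=P$, so $P$ does not fill, by Corollary~\ref{C.Key}. Hence there is a free splitting $\CS$ whose non-trivial vertex groups are the non-trivial point stabilizers of $T$.

\smallskip
\emph{Step 1: decomposing cuts.} Let $f$ be a $P$-cut and $U$ a part. We construct a cut $\pi_Uf$ that separates a leaf of $\Lambda\cup P$ exactly when this leaf is in $U$ and is separated by $f$.

Let $X$ be a non-peripheral endpoint of a leaf of $L$. It is isolated in its fiber, so it is an endpoint of a leaf of $\Lambda$. Any two leaves of $\Lambda$ ending at $X$ have translates, by the same elements, that converge to a common leaf of $\omega(X)\ssm P$. So all of them lie in one part $U(X)$.

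On the fiber of $y$, put $\phi_y(X)=f(X)+c_y$ if $U(X)=U$, and $\phi_y(X)=0$ otherwise. Here $c_y$ is the value of $f$ on $\partial G_y$, or $0$ if $G_y$ is trivial. This function is locally constant, and it separates the prescribed leaves over $y$.

Extend $\phi_y$ to a cut $h$. The leaves of $\Lambda\cup P$ on which $h$ does not behave as prescribed form a compact set, and none of them lies over $y$. Since fibers are $(\Lambda\cup P)$-connected, $h$ induces $\phi_{y'}$ up to a constant for all $y'$ near $y$ in $\That$. Lemma~\ref{L.Glue} with $C=\That$ now gives $\pi_Uf$.

As $\Lambda\cup P$ fills, $\pi_Uf$ is unique up to a constant. Modulo constants, the maps $\pi_U$ are therefore linear and equivariant, and they satisfy
\[
\pi_{U'}\pi_U=0\quad(U'\neq U),\qquad \sum_U\pi_Uf=f,
\]
where the sum has finitely many non-zero terms.

The cuts defined by the edges of $\CS$ separate all non-peripheral lines, and a product of two of them is a sum of such cuts and constants. So they span the $P$-cuts modulo constants. There are finitely many orbits of edges. Hence the $\pi_U$ send each edge to a sum of edges within uniformly bounded distance of it.

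Let $e_1,e_2,\dots$ be consecutive edges of a ray in $\CS$, and let $V_n\subseteq\partial G$ be the clopen set beyond $e_n$. A $P$-cut that is constant outside $V_n$ is, modulo constants, a sum of edges at or beyond $e_n$. We thus obtain a constant $\rho$ such that, for every part $U$ and every $P$-cut $h$,
\begin{equation}\label{E.Propagation}
h\text{ is constant outside }V_n\quad\Longrightarrow\quad\pi_Uh\text{ is constant outside }V_{n-\rho}.
\end{equation}

\smallskip
\emph{Step 2: labelling points.} Call $z\in T$ \emph{generic} if it has valence two and its fiber is a single point $Z$. No $\Omega_S$ contains an arc, so by Baire's theorem generic points are dense in every arc. The point $Z$ is not peripheral, so it is an end of $\CS$. The sets $V_n$ along a ray to $Z$ form a neighborhood basis of $Z$.

Let $d$ be a direction at $z$, and let $h_n$ be the indicator function of $Q\inv(d)\ssm V_n$. It is a $P$-cut. Normalize each $\pi_Uh_n$ to vanish at a fixed point $X_0$ over the other direction at $z$. By \eqref{E.Propagation}, for large $n$ and all $m\geq n$, we have $\pi_Uh_m=\pi_Uh_n$ outside $V_{n-\rho}$.

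The limit is a locally constant function on $\partial G\ssm\{Z\}$ that separates no leaf of $\Lambda\cup P$. It is therefore constant on fibers and descends to $\That\ssm\{z\}$. So it is $a_U$ times the indicator function of $Q\inv(d)$, for some $a_U\in\Z/2$.

Since $\sum_U\pi_Uh_n=h_n$, some $a_U$ equals $1$. For this $U$, the cut $h_n+\pi_Uh_n$ is constant outside $V_{n-\rho}$. Applying $\pi_{U'}$ and \eqref{E.Propagation} gives $a_{U'}=0$ for $U'\neq U$. We call $U$ the \emph{label} of $z$. By \eqref{E.Propagation}, it depends neither on $d$ nor on the ray, so labels are equivariant.

\smallskip
\emph{Step 3: labels are locally constant along arcs.} Fix a generic point $z$, an arc $[z,y]$ representing $d$, and a point $X_1\in Q\inv(d)$. Choose $j$ so large that $X_0,X_1\notin V_{j-\rho}$. For a generic $z'\in(z,y)$, let $d'$ be the direction at $z'$ containing $y$. Let $h'_m$ be the corresponding cuts.

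As $z'\to z$, the compact sets $(d\ssm d')\cup\{z\}$ decrease to $\{z\}$. So $Q\inv(d\ssm d')\subseteq V_j$ when $z'$ is close to $z$. For large $n$ and $m$, the cut $h_n+h'_m$ then vanishes outside $V_j$. By \eqref{E.Propagation}, $\pi_Uh_n$ separates $(X_0,X_1)$ if and only if $\pi_Uh'_m$ does. Hence $z$ and $z'$ have the same label.

We have found an arc $I$ all of whose generic points have the same label $U$. Every arc contains a generic point, so \eqref{E.Overlap} holds.
\end{proof}

Propositions~\ref{P.Forward} and~\ref{P.Backward} prove part~1 of Theorem~A. Lemma~\ref{L.Decomposable} and Proposition~\ref{P.Indecomposable} then prove part~2.\qed

\end{document}
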